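\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\fvs}{\mathrm{fvs}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\C}{\chi_{\mathrm d}}
\newcommand{\DC}{\textsc{Defective Coloring}}
\newcommand{\MCC}{$k$-\textsc{Multi-Colored Clique}}

\title{A Short Proof of the W-hardness of Defective Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\DC\ asks whether a graph can be colored with $\C$ colors so that no vertex has
more than $\Delta$ neighbors of its own color. Belmonte, Lampis, and Mitsou
proved that the problem is W[1]-hard parameterized by feedback vertex set when
$\C=2$, and by tree-depth for every fixed $\C\ge2$. We give a short,
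self-contained proof of this theorem. The two-color instance is built in four
steps from a single kind of gadget, a set of common neighbors of two vertices.

Our reduction from \MCC\ is also linear in the parameter. It therefore yields
the known $n^{o(\pw)}$ and $n^{o(\td)}$ conditional lower bounds, which
previously needed reductions of their own, and an $n^{o(\fvs)}$ bound asked for
by Lampis and Vasilakis.
\end{abstract}

\section{Introduction}

An instance of \DC\ consists of a graph and two integers $\C,\Delta$. The task
is to color the vertices with $\C$ colors so that each has at most $\Delta$
neighbors of its own color. The problem goes back to the 1980s \cite{CCW86},
and for $\Delta=0$ it is ordinary \textsc{Coloring}.

While \textsc{Coloring} is FPT parameterized by treewidth, Belmonte, Lampis, and
Mitsou \cite{BLM} showed that \DC\ is W[1]-hard even for the more restrictive
parameters feedback vertex set and tree-depth. Their reduction has twenty-three
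steps, rests on equality and palette gadgets, and turns the clique size $k$
into a parameter of order $k^2$. They gave a second reduction to reach pathwidth
$O(k)$. Lampis and Vasilakis \cite{LV} later reached tree-depth $O(k)$ with a
recursive construction, and asked for a matching lower bound for feedback vertex
set.

In this paper we replace these three reductions with one shorter reduction (see
Table~\ref{tab}). We first write the clique problem as $8k$ linear inequalities
in $0/1$ variables. We then build a graph in which each inequality is the degree
constraint of one vertex and each variable is a star. More colors are handled
afterwards, by copying the graph and adding a universal vertex. The only
hardness result that we assume is that of \MCC.

Several ingredients come from earlier work. Forcing two vertices to agree
through $2\Delta+1$ common neighbors is the two-color equality gadget of
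\cite{BLM}. Our stars and the vertex that counts them descend from the edge
gadgets and universal checker of that paper, and Lemma~\ref{lem:lift} is the
standard recursion used there to define the graphs $\mathcal T(i,j)$. Ganian,
Klute, and Ordyniak \cite{GKO} passed through vector sums to prove a similar
theorem for \textsc{Bounded Degree Vertex Deletion}. The idea of
Lemma~\ref{lem:eq} is also known. Abboud, Lewi, and Williams \cite{ALW} encode a
clique as a sum of vertex and edge items using average-free labels, and we obtain
such labels by convexity, in the manner of Behrend \cite{Behrend}. Dhar,
Randolph, and W\k{e}grzycki \cite[Appendix~B]{DRW} likewise encode a
multi-colored clique by $O(k)$ equations. The device of spreading a target value
over the summands, used in \eqref{eq:w}, also appears in \cite{ALW}.

The main new point is that the neighbors which use up the allowance of a star's
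center need not have their colors forced. A single root vertex is adjacent to all
of them, and its own degree constraint shows that enough stars are colored as
intended. This removes the palette and all the budget-setting gadgets of
\cite{BLM}, while the inequalities take the place of the choice and transfer
parts.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Reduction & $\fvs$ (for $\C=2$) & $\td$ & $\pw$\\
\hline
\cite[Section 3]{BLM} & $O(k^2)$ & $O(k^2)$ & $O(k^2)$\\
\cite[Section 4]{BLM} & -- & -- & $O(k)$\\
\cite{LV} & -- & $O(k)$ & $O(k)$\\
This paper & $8k+1$ & $8k+\C+1$ & $8k+\C$\\
\hline
\end{tabular}
\caption{Upper bounds on the parameters of the constructed graph, for fixed $\C$.}
\label{tab}
\end{table}

\section{Definitions and Preliminaries}

All graphs are simple. A \emph{$(\C,\Delta)$-coloring} uses at most $\C$ colors
and gives each vertex at most $\Delta$ neighbors of its own color. We write
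$\fvs$, $\td$, $\pw$, $\tw$ for the feedback vertex set number, tree-depth,
pathwidth, and treewidth. We use the following standard facts. Adding a vertex
raises tree-depth by at most one, the tree-depth of a disjoint union is the
maximum over its parts, a star has tree-depth at most two, and
$\tw\le\pw\le\td-1$.

In \MCC\ the input is an $n$-vertex graph $G=(V,E)$ whose vertex set is
partitioned into non-empty independent sets $V_1,\dots,V_k$, and the question is
whether $G$ has a $k$-clique. This problem is W[1]-hard parameterized by $k$.
Moreover, an $f(k)n^{o(k)}$ algorithm for it, with $f$ computable, would refute
the Exponential Time Hypothesis (ETH). Both facts can be found in \cite{book}.

\section{W-hardness for Feedback Vertex Set and Tree-depth}\label{sec:hard}

In this section we prove the main theorem of \cite{BLM}.

\begin{theorem}\label{thm:main}
Let $\Delta$ be part of the input. Then $(2,\Delta)$-colorability is W[1]-hard
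parameterized by $\fvs$, and for every fixed $\C\ge2$,
$(\C,\Delta)$-colorability is W[1]-hard parameterized by $\td$.
\end{theorem}

\subsection{Basic Tools}

Our first lemma shows that it is enough to treat two colors.

\begin{lemma}\label{lem:lift}
Let $F^+$ consist of $\Delta+1$ disjoint copies of a graph $F$ and a new vertex
adjacent to all their vertices. Then $\td(F^+)\le\td(F)+1$, and $F^+$ has a
$(\C+1,\Delta)$-coloring if and only if $F$ has a $(\C,\Delta)$-coloring.
\end{lemma}

\begin{proof}
The tree-depth bound follows by deleting the new vertex. Given a coloring of
$F$, use it on every copy and give the new vertex a new color. Conversely, the
color of the new vertex occurs in at most $\Delta$ copies, so some copy uses
only the other $\C$ colors.
\end{proof}

Next we express a clique by few equations. Let $G=(V,E)$ be an instance of \MCC,
and identify $V$ with $\{1,\dots,n\}$. Take a $0/1$ variable $x_v$ for each
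vertex and a $0/1$ variable $y_e$ for each edge, and abbreviate
$d(v)=\sum_{e\ni v}y_e$. For each $i\in\{1,\dots,k\}$ we write four linear
equations:
\begin{equation}\label{eq:sys}
\sum_{v\in V_i}x_v=1,\qquad\qquad
\sum_{v\in V_i}v^p\,d(v)=(k-1)\sum_{v\in V_i}v^p\,x_v\quad\text{for }p=0,1,2.
\end{equation}

\begin{lemma}\label{lem:eq}
System \eqref{eq:sys} has a $0/1$ solution if and only if $G$ has a $k$-clique.
\end{lemma}

\begin{proof}
A $k$-clique has one vertex in each $V_i$. Setting exactly the variables of its
vertices and edges to $1$ gives $d(v)=(k-1)x_v$ for all $v$, so \eqref{eq:sys}
holds.

Conversely, take a solution, and let $u_i$ be the unique vertex of $V_i$ with
$x_{u_i}=1$. Then $\sum_{v\in V_i}v^pd(v)=(k-1)u_i^p$ for $p=0,1,2$, and
therefore
\[
\sum_{v\in V_i}(v-u_i)^2\,d(v)=(k-1)(u_i^2-2u_i^2+u_i^2)=0.
\]
Hence $d(v)=0$ for all $v\in V_i\setminus\{u_i\}$, and the equation for $p=0$
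gives $d(u_i)=k-1$. The edges with $y_e=1$ thus form a $(k-1)$-regular graph on
$\{u_1,\dots,u_k\}$, which is a clique.
\end{proof}

\subsection{Construction}

Replace each equation of \eqref{eq:sys} by two inequalities. We obtain a system
$Az\le b$ with $8k$ rows and $m=|V|+|E|$ columns, in which all entries
$a_{\ell j}$ and $b_\ell$ are integers of absolute value at most $n^3$.

\smallskip\noindent\textbf{Weights}: We first make the coefficients non-negative
and the right-hand sides equal. Set $N=(m+1)n^3$ and $\Delta=mN$, so that
$\Delta\ge\max\{m,2\}$. Append $\Delta$ zero columns to $A$. For every row
$\ell$ and each of the $m+\Delta$ columns $j$, define
\begin{equation}\label{eq:w}
w_{\ell j}=N+m\,a_{\ell j}-b_\ell\ \in\{0,\dots,2N\}.
\end{equation}
Call a set $S$ of exactly $m$ columns \emph{feasible} if
$\sum_{j\in S}w_{\ell j}\le\Delta$ for every row $\ell$. When $|S|=m$ we have
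\[
\sum_{j\in S}w_{\ell j}=\Delta+m\Big(\sum_{j\in S}a_{\ell j}-b_\ell\Big),
\]
so $S$ is feasible exactly when its columns sum to at most $b$ in every row. Any
set of original columns can be padded to size $m$ with the new zero columns, and
dropping these does not change the sum. By Lemma~\ref{lem:eq}, we conclude that
\begin{equation}\label{eq:feas}
\text{a feasible set exists if and only if $G$ has a $k$-clique.}
\end{equation}

\smallskip\noindent\textbf{Graph}: A \emph{bundle} $B(u,v)$ is a set of new
vertices, each adjacent to $u$, to $v$, and to nothing else. The graph $H$
contains the following:
\begin{enumerate}
\item A root $r$, a vertex $h_\ell$ for each row $\ell$, and a vertex $c_j$ for
each column $j$. The root is adjacent to every $c_j$.
\item For each row $\ell$, a bundle $B(r,h_\ell)$ of size $2\Delta+1$.
\item For each column $j$, a bundle $B(r,c_j)$ of size $\Delta$.
\item For each row $\ell$ and column $j$, a bundle $B(h_\ell,c_j)$ of size
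$w_{\ell j}$.
\end{enumerate}
Since $\Delta=O(n^7)$ and $H$ has $O(k\Delta^2)$ vertices, the construction takes
polynomial time.

\subsection{Correctness}

We call the two colors red and blue. The next three lemmata give the two
directions of the reduction and the bounds on the parameters.

\begin{lemma}\label{lem:yes}
If there is a feasible set, then $H$ has a $(2,\Delta)$-coloring.
\end{lemma}

\begin{proof}
Let $S$ be feasible. Color red the root, all $h_\ell$, the $c_j$ with
$j\notin S$, and the bundles $B(h_\ell,c_j)$ with $j\in S$. Color everything
else blue.

The red neighbors of $r$ are the $\Delta$ vertices $c_j$ with $j\notin S$. Each
$h_\ell$ has $\sum_{j\in S}w_{\ell j}\le\Delta$ red neighbors. The blue neighbors
of a blue $c_j$ are the $\Delta$ vertices of $B(r,c_j)$, and the only red
neighbor of a red $c_j$ is $r$. Bundle vertices have degree $2\le\Delta$.
\end{proof}

\begin{lemma}\label{lem:no}
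If $H$ has a $(2,\Delta)$-coloring, then there is a feasible set.
\end{lemma}

\begin{proof}
Say that $r$ is red, so it has at most $\Delta$ red neighbors. Each bundle
$B(r,h_\ell)$ then has at least $\Delta+1$ blue vertices, so every $h_\ell$ is
red.

The $m+\Delta$ sets $\{c_j\}\cup B(r,c_j)$ are disjoint and consist of neighbors
of $r$, so at least $m$ of them are entirely blue. Let $S$ consist of $m$ such
columns. For $j\in S$, the blue vertex $c_j$ already has $\Delta$ blue neighbors
in $B(r,c_j)$, so all the bundles $B(h_\ell,c_j)$ are entirely red. Counting the
red neighbors of $h_\ell$ gives $\sum_{j\in S}w_{\ell j}\le\Delta$ for every
$\ell$.
\end{proof}

\begin{lemma}\label{lem:param}
We have $\fvs(H)\le 8k+1$ and $\td(H)\le 8k+3$.
\end{lemma}

\begin{proof}
Deleting $r$ and the $8k$ vertices $h_\ell$ leaves isolated vertices and
disjoint stars centered at the $c_j$.
\end{proof}

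\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:feas} and Lemmata~\ref{lem:yes} and~\ref{lem:no}, $H$ has a
$(2,\Delta)$-coloring if and only if $G$ has a $k$-clique. With
Lemma~\ref{lem:param}, this proves both claims for two colors. For fixed $\C>2$,
apply Lemma~\ref{lem:lift} to $H$ a total of $\C-2$ times. The result is an
equivalent instance with $\C$ colors, tree-depth at most $8k+\C+1$, and at most
$(\Delta+2)^{\C-2}|V(H)|=n^{O(1)}$ vertices.
\end{proof}

\section{Running-Time Lower Bounds}

The same reduction gives the quantitative bounds. We state them relative to
\MCC, so that their content does not depend on the status of the ETH.

\begin{theorem}\label{thm:fine}
Fix $\C\ge2$, and let $\kappa$ be one of $\td$, $\pw$, $\tw$. If $\C=2$, then
$\kappa$ may also be $\fvs$. Suppose that $(\C,\Delta)$-colorability of a graph
$F$ can be decided in time $f(\kappa(F))\,|V(F)|^{o(\kappa(F))}$ for a computable
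$f$. Then \MCC\ can be solved in time $g(k)\,n^{o(k)}$ for a computable $g$, and
in particular the ETH fails.
\end{theorem}

\begin{proof}
The reduction of Section~\ref{sec:hard} runs in time $n^{O(1)}$, with an exponent
that depends only on $\C$, and outputs a graph $F$ with
$\kappa(F)\le 8k+\C+1$. Run the assumed algorithm on $F$.
\end{proof}

For $\pw$ and $\tw$ this recovers the lower bound of \cite[Section 4]{BLM}, and
for $\td$ that of \cite{LV}. For $\fvs$ it answers the question of \cite{LV}
about \DC. We know of no earlier proof of this last case.

\section{Conclusions}

We have seen that one small construction gives the W-hardness of \DC\ together
with its tight lower bounds. For two colors, the hard instances become star
forests after the deletion of $8k+1$ vertices. Unless FPT${}={}$W[1], the stars
cannot be replaced by isolated vertices, because the problem is FPT
parameterized by vertex cover \cite{BLM}. Nor can the bound on $\fvs$ be kept
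when a color is added, because the problem is FPT parameterized by $\fvs$ for
$\C\ge3$ \cite{BLM}. Lampis and Vasilakis also asked for an $n^{o(\fvs)}$ bound
for \textsc{Bounded Degree Vertex Deletion}, which we have not addressed.

\end{document}
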